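\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\pv}{\operatorname{pv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the jump formulas]{A short proof of the jump formulas for singular integrals on rectifiable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tolsa's jump formulas for odd singular integrals of finite measures on
arbitrary rectifiable sets. The value at a point of a cone is compared with the truncated integral at
its vertex, and the limit of the difference is found by dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $K$ is a scalar or vector valued kernel on $\R^{n+1}\setminus\{0\}$ which is odd,
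of class $C^2$, and positively homogeneous of degree $-n$. Thus $K(z)=\Omega(z)/|z|^n$ with $\Omega$
homogeneous of degree $0$, and
\begin{equation}\label{eqK}
|\nabla^jK(z)|\leq \frac{C}{|z|^{n+j}},\qquad j=0,1,2.
\end{equation}
Put $K_\ve(z)=K(z)$ if $|z|>\ve$ and $K_\ve(z)=0$ otherwise. For $\nu$ in the space $M(\R^{n+1})$ of
finite signed Radon measures, the truncated singular integrals and the principal value are
$$T_\ve\nu(x)=\int K_\ve(x-z)\,d\nu(z),\qquad \pv T\nu(x)=\lim_{\ve\to0}T_\ve\nu(x).$$

An $\HH^n$-measurable set $E\subset\R^{n+1}$ is $n$-rectifiable if countably many rotated graphs of
Lipschitz functions $\R^n\to\R$ cover $\HH^n$-almost all of it. One can take these functions to be
$C^1$ as well, and we do so. On such sets principal values are known to exist. For kernels with the
smoothness above this is due to Mas \cite{Mas} (Corollary 1.6 in the arXiv version).

\begin{theoremA}
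If $E$ is $n$-rectifiable, $\HH^n(E)<\infty$, and $\nu\in M(\R^{n+1})$, then $\pv T\nu(x)$ exists for
$\HH^n$-a.e.\ $x\in E$.
\end{theoremA}

\noindent The condition $\HH^n(E)<\infty$ can be dropped, since rectifiable sets have $\sigma$-finite
measure.

The jump formulas describe what happens when $x$ is approached from either side of $E$. For
$\HH^n$-a.e.\ $x\in E$, all the graphs of the covering that pass through $x$ have the same tangent plane
$L_x$ there. When $\HH^n|_E$ is locally finite, $L_x$ is almost everywhere the approximate tangent
plane of $E$ (for these basic facts on rectifiable sets see \cite[Chapter 2]{AFP}). Let $N_x$ be either
of the two unit normals to $L_x$. Given $0<b<a<1$, we follow \cite{Tolsa} and set
$$X_a^\pm(x)=\bigl\{y\in\R^{n+1}:\pm(y-x)\cdot N_x>a|y-x|\bigr\},\qquad
T^\pm\nu(x)=\lim_{X_a^\pm(x)\ni y\to x}T_{b|x-y|}\nu(y).$$
The purpose of this note is to give a short proof of the following theorem of Tolsa \cite{Tolsa}.

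\begin{theorem}\label{teo1}
Let $K$ be as above, $E\subset\R^{n+1}$ an $n$-rectifiable set, $\nu\in M(\R^{n+1})$, and $0<b<a<1$.
Denote by $f$ the density with respect to $\HH^n|_E$ of the absolutely continuous part of $\nu$. Then,
at $\HH^n$-a.e.\ $x\in E$, both limits $T^\pm\nu(x)$ exist and satisfy
\begin{equation}\label{eqjump}
\frac{T^+\nu(x)+T^-\nu(x)}2=\pv T\nu(x),\qquad
\frac{T^+\nu(x)-T^-\nu(x)}2=C_K(N_x)\,f(x),
\end{equation}
where, for a unit vector $N$,
\begin{equation}\label{eqCK}
C_K(N)=\int_{N^\perp}\frac{\Omega(z+N)-\Omega(z-N)}{2(|z|^2+1)^{n/2}}\,d\HH^n(z).
\end{equation}
\end{theorem}

What we will actually show is that, for $\HH^n$-a.e.\ $x\in E$,
\begin{equation}\label{eqmain}
\lim_{X_a^\pm(x)\ni y\to x}\bigl(T_{b|x-y|}\nu(y)-T_{|x-y|}\nu(x)\bigr)=\pm\,C_K(N_x)\,f(x).
\end{equation}
We add a few comments on this identity.
\begin{itemize}
\item Its proof uses no result on singular integrals. The kernel of the difference in \eqref{eqmain}
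is dominated by a multiple of the Poisson kernel, so only absolutely convergent integrals appear.

\item It remains true if the odd function $\Omega$ is merely H\"older continuous on the unit sphere, with
exponent $\eta\in(0,1]$. One just changes the exponents $n+1$ and $n+2$ in Section 2 to $n+\eta$ and
$n+1+\eta$. For these kernels, therefore, \eqref{eqjump} holds at almost every point of $E$ where the
principal value exists.

\item The proof also applies to $n$-rectifiable sets in $\R^d$, $d>n+1$. In that case $N_x$ is any unit
normal to $L_x$, the point $y$ is kept in the $(n+1)$-plane containing $L_x$ and $x+N_x$, and the
integral in \eqref{eqCK} is taken over $L_x-x$.
\end{itemize}

Jump formulas on uniformly rectifiable boundaries of domains were obtained by Hofmann, Mitrea and Taylor
\cite{HMT}. Tolsa's proof of the general case starts from Theorem A, which is needed even to give a
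meaning to \eqref{eqjump}. He controls the sum and the difference of the values at $y$ and $2x-y$ by two
maximal operators. In the spirit of Mattila and Melnikov \cite{MaMe}, he then uses the weak type
inequality for the maximal singular integral, together with several splittings of $\nu$, to reduce to a
$C^1$ density. That case is settled by a quantitative comparison of the graph with its tangent plane. We
take Theorem A as known too, but we need none of the later steps: we work at one fixed point, directly
with the measure $\nu$.

The ideas behind our argument are classical. The comparison \eqref{eqmain} is modelled on Privalov's
fundamental lemma for Cauchy--Stieltjes integrals over rectifiable curves (see \cite{Privalov} and
\cite{Tanaka}), and the error term is treated as in the usual proof of Fatou's theorem for Poisson
integrals. A general theory of potentials of $L^1$ functions and measures on smoother hypersurfaces
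was developed by Cialdea \cite{Cialdea}. Blow-ups were used to compute non-tangential limits on
rectifiable sets by David, Engelstein and Mayboroda \cite{DEM}, for quantities built from the kernels
$|z|^{-n-\alpha}$, $\alpha>0$. Our observation is that Privalov's comparison and a blow-up are enough for
Theorem \ref{teo1} in its full generality.

\section{Proof of Theorem \ref{teo1}}

It suffices to prove \eqref{eqmain}. Indeed, by Theorem A, for $\HH^n$-a.e.\ $x\in E$ the term
$T_{|x-y|}\nu(x)$ tends to $\pv T\nu(x)$ as $y\to x$. So \eqref{eqmain} shows that $T^\pm\nu(x)$ exists
and equals $\pv T\nu(x)\pm C_K(N_x)f(x)$, which is \eqref{eqjump}. Since $C_K(-N)=-C_K(N)$ and $N_x$ may
be either normal, we only have to consider $X_a^+(x)$.

Let $\Gamma$ be one of the countably many graphs that cover $E$, and put $\sigma=\HH^n|_\Gamma$. Implicit
constants may depend on $n$, $K$, $b$ and $\Gamma$; in particular $\sigma(B(x,s))\lesssim s^n$ for all
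balls. Let $\nu=g\sigma+\nu_{\rm sing}$ be the Lebesgue decomposition of $\nu$ with respect to $\sigma$.
The measures $\sigma$ and $\HH^n|_E$ agree on $E\cap\Gamma$, so $g=f$ a.e.\ on this set. By the
Lebesgue--Besicovitch differentiation theorem \cite[Theorem 2.22 and Corollary 2.23]{AFP},
$$\int_{B(x,s)}|g-g(x)|\,d\sigma+|\nu_{\rm sing}|(B(x,s))=o\bigl(\sigma(B(x,s))\bigr)
\quad\mbox{ as $s\to0$}$$
for $\sigma$-a.e.\ $x$. Hence, for $\HH^n$-a.e.\ $x\in E\cap\Gamma$, the plane $L_x$ is tangent to
$\Gamma$ at $x$ and
\begin{equation}\label{eqleb}
|\nu-f(x)\sigma|(B(x,s))=o(s^n)\quad\mbox{ as $s\to0$.}
\end{equation}
We will prove \eqref{eqmain} at every such point. After a translation $x=0$, and we write $N=N_0$ and
$L=L_0=N^\perp$.

\medskip

For a unit vector $e$ and $z\in\R^{n+1}$, let
$$\Phi(e,z)=K_b(e-z)-K_1(-z).$$
The estimate on which the proof rests is
\begin{equation}\label{eqPhi}
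|\Phi(e,z)|\lesssim\frac1{(1+|z|)^{n+1}}.
\end{equation}
For $|z|\leq2$ it holds because $K_b$ and $K_1$ are bounded. For $|z|>2$ we have
$\Phi(e,z)=K(e-z)-K(-z)$, and it follows from \eqref{eqK} and the mean value theorem.

Write $y\in X_a^+(0)$ as $y=re$, with $r=|y|$. By the homogeneity of $K$,
$$T_{br}\nu(y)-T_r\nu(0)=\frac1{r^n}\int\Phi\Bigl(e,\frac zr\Bigr)\,d\nu(z)=I_1(y)+f(0)\,I_2(y),$$
where
$$I_1(y)=\frac1{r^n}\int\Phi\Bigl(e,\frac zr\Bigr)\,d(\nu-f(0)\sigma)(z),\qquad
I_2(y)=\frac1{r^n}\int\Phi\Bigl(e,\frac zr\Bigr)\,d\sigma(z).$$
We must show that $I_1(y)\to0$ and $I_2(y)\to C_K(N)$ as $y\to0$ in $X_a^+(0)$.

\medskip

We begin with $I_1$. Put $\lambda=|\nu-f(0)\sigma|$ and $\theta(s)=s^{-n}\lambda(B(0,s))$. By
\eqref{eqleb}, $\theta(s)\to0$ as $s\to0$. Since also $\theta(s)\lesssim s^{-n}\|\nu\|+|f(0)|$, the
function $\theta$ is bounded on $(0,\infty)$. From \eqref{eqPhi} and Fubini's theorem we get
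$$|I_1(y)|\lesssim\frac1{r^n}\int\!\int_{|z|/r}^\infty\frac{ds}{(1+s)^{n+2}}\,d\lambda(z)
=\int_0^\infty\theta(rs)\,\frac{s^n}{(1+s)^{n+2}}\,ds,$$
and this tends to $0$ with $r$, by dominated convergence.

\medskip

We turn to $I_2$. By the compactness of the unit sphere, it is enough to consider sequences
$y_k=r_ke_k\to0$ in $X_a^+(0)$ whose directions $e_k$ converge to some unit vector $u$. Then
$u\cdot N\geq a$. In suitable orthonormal coordinates, $\Gamma$ is parametrized by $\gamma(t)=(t,A(t))$,
$t\in\R^n$, where $A$ is $C^1$ and Lipschitz and $A(0)=0$. The Jacobian $J=(1+|\nabla A|^2)^{1/2}$ is
bounded and continuous, and the substitution $z=\gamma(r_kt)$ gives
$$I_2(y_k)=\int_{\R^n}\Phi\Bigl(e_k,\frac{\gamma(r_kt)}{r_k}\Bigr)\,J(r_kt)\,dt.$$
As $|\gamma(r_kt)|/r_k\geq|t|$, by \eqref{eqPhi} the integrand is bounded in modulus by
$C(1+|t|)^{-(n+1)}$. Moreover, $\gamma(r_kt)/r_k\to D\gamma(0)t$, and $D\gamma(0)$ maps $\R^n$ bijectively
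onto $L$, with Jacobian $J(0)$. Every $z\in L$ satisfies $|u-z|\geq u\cdot N>b$, so $\Phi$ is continuous
at $(u,z)$ for all $z\in L$ outside the $\HH^n$-null set $L\cap\{|z|=1\}$. Thus, by dominated convergence,
$$\lim_{k\to\infty}I_2(y_k)=\int_{\R^n}\Phi(u,D\gamma(0)t)\,J(0)\,dt
=\int_L\bigl(K(u-z)-K_1(-z)\bigr)\,d\HH^n(z).$$
Now replace the last integrand by the mean of its values at $z$ and $-z$. Since $K$ is odd, the terms with
$K_1$ cancel and we are left with
\begin{equation}\label{eqflat}
\lim_{k\to\infty}I_2(y_k)=\frac12\int_L\bigl(K(z+u)-K(z-u)\bigr)\,d\HH^n(z).
\end{equation}

To finish, we check that $u$ can be replaced by $N$ in \eqref{eqflat}. Note that, by \eqref{eqK}, this
integral converges absolutely for any vector $u\notin L$. Write $u=v+hN$, with $v\in L$ and $h>0$, and let
$D_R=L\cap B(0,R)$. As $R\to\infty$,
\begin{align*}
\int_{D_R}K(z\pm u)\,d\HH^n(z)&=\int_{D_R\pm v}K(z\pm hN)\,d\HH^n(z)\\
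&=\int_{D_R}K(z\pm hN)\,d\HH^n(z)+O(1/R),
\end{align*}
because the symmetric difference of $D_R\pm v$ and $D_R$ has measure $O(R^{n-1})$ and the integrand is
$O(R^{-n})$ on it. So $u$ can be replaced by $hN$ in \eqref{eqflat}, and then by $N$, using the dilation
$z\mapsto hz$ and the homogeneity of $K$. Since $|z\pm N|^2=|z|^2+1$ for $z\in L$, we conclude that
$$\lim_{k\to\infty}I_2(y_k)=\frac12\int_L\bigl(K(z+N)-K(z-N)\bigr)\,d\HH^n(z)=C_K(N).$$
This proves \eqref{eqmain}, and with it Theorem \ref{teo1}.\qed

\end{document}
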